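\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{The energy partition of a percolating network of black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
The division of energy between black holes and radiation in adiabatic
percolation has so far been estimated from one merging pair. We obtain
optimal bounds for the whole network. With equal masses and any homogeneous
rule of independent contacts, a critical network keeps at most a fraction
$0.6186\ldots$ of its energy in black holes, instead of $0.707$. For
randomly placed horizons with an arbitrary mass spectrum the radiated
fraction is at least $\min(\phi,1/2)$, where $\phi$ is the fraction of space
covered by the holes, and it tends to $\phi$ for wide power law spectra. The
measured matter and vacuum fractions are out of reach for equal masses, but
they are attained by exactly critical networks with two masses.
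\end{abstract}

\vspace{1cm}

KEYWORDS: coincidence problem, black holes, area theorem, percolation.

\vspace{.5cm}
PACS: 98.80.Es, 04.70.Bw, 64.60.ah
\vspace{.5cm}

The vacuum and matter contributions to the energy of the universe are now
known to about one per cent of the total. For a flat model with a
cosmological constant, Planck finds $\Omega_\Lambda=0.685\pm0.007$
(\cite{planck}), and DESI combined with the microwave background finds
$\Omega_m=0.303\pm0.004$ (\cite{desi}). The two densities evolve at different
rates, so their similarity today calls for an explanation. This is the
{\it coincidence} problem (\cite{weinberg}).

Segu\'{\i} (\cite{segui}), inspired by the black hole fluid of Banks and
Fischler (\cite{BF}), proposed to read these numbers from a toy model. Black
holes are placed at random, merge without producing entropy when their
horizons touch, and are taken at the percolation threshold. The fraction
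$\Omega_{bh}$ of the energy that stays in black holes is compared with
$\Omega_\Lambda$, and the radiated fraction $\Omega_r=1-\Omega_{bh}$ with
$\Omega_m$. Hawking's limit for two equal holes (\cite{hawking}) then gives
$\Omega_{bh}=1/\sqrt2=0.707$.

That value belongs to a single pair. For $k$ equal holes it becomes
$1/\sqrt k$ (\cite{segui,giulini}), and in (\cite{segui,DPS}) it is assumed
that the network inherits the partition of the pair. Later studies of large
populations of merging holes use rate equations with a small fixed loss per
merger (\cite{holst,blum}). To our knowledge the partition in the adiabatic
network itself has not been worked out.

Here we drop the pairing assumption and count clusters of all sizes. For
equal masses we find the largest $\Omega_{bh}$ that a critical network can
have, equation (\ref{star}). For arbitrary masses we relate the partition of
the energy to the partition of space into regions inside and outside the
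horizons, equations (\ref{main}) and (\ref{equal}). We then show that there
are critical networks with the measured fractions. The only input taken from
simulations is the published threshold for equal spheres.

We begin with the energy balance\footnote{We set $G=c=\hbar=k_B=1$. As in
(\cite{segui}), the initial and final holes are of Schwarzschild type, and
both the interaction energy and the entropy of the radiation are
neglected.}. Adiabatic mergers conserve the total horizon area. Whatever
their order, a cluster $C$ of holes with masses $m_i$ therefore ends as a
hole of mass
\begin{equation}\label{mass}
M_C=\Big(\sum_{i\in C}m_i^2\Big)^{1/2}.
\end{equation}
Assign to the member $i$ the share $m_i^2/M_C$; these shares add up to $M_C$.
The ratio of the final to the initial mass density is then
\begin{equation}\label{omega}
\Omega_{bh}=\frac{E[m_0^2/M_C]}{E[m_0]},
\end{equation}
where $m_0$ is the mass of a typical initial hole, $C$ is its cluster and $E$
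denotes the expectation. A cluster of infinite area contributes nothing, in
agreement with the vanishing density of an infinitely large black hole.

Consider first equal masses, and let $|C|$ be the number of holes in the
cluster. Then
\begin{equation}\label{laplace}
\Omega_{bh}=E\,|C|^{-1/2}=\int_0^\infty \frac{dh}{\sqrt{\pi h}}\;u(h),
\qquad u(h)=E\,e^{-h|C|}.
\end{equation}
Since we do not know which contact rule describes distorted horizons, we
allow a wide class. Each site of a countable set holds a hole with
probability $\varrho$, and each pair of sites $x,y$ is linked with
probability $p(x,y)$, all independently. We require only homogeneity: the
permutations that preserve $p$ can take any site to any other. Clusters are
formed by linked holes. This includes site and bond percolation of any range
in any dimension, and we shall recover overlapping spheres as a limit. We
write $P_x$ for the probability given a hole at $x$, and $x\leftrightarrow y$
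when $x$ and $y$ hold holes of the same cluster. We also put
\begin{equation}
\tau(x,y)=P_x(x\leftrightarrow y),\qquad
\chi=E|C|=\sum_y\tau(x,y),\qquad \lambda=1-\frac1\chi .
\end{equation}
The value $\chi=\infty$, that is $\lambda=1$, is allowed.

We need an upper bound on $u$. Aizenman and Barsky proved that
$1-u\geq {\rm const}\,\sqrt h$ for small $h$ at the critical point
(\cite{AB}). Hutchcroft derived an off-critical version for all transitive
weighted graphs (\cite{hutchcroft}) from the tree graph inequality of
Aizenman and Newman (\cite{AN}), and there are analogues for spheres
(\cite{DM}). These estimates give the order of magnitude, whereas
(\ref{laplace}) requires the best bound at every $h$. We obtain it by using
the ghost field and the idea of a last pivotal point, both taken from
(\cite{AB}), to prove a tree graph inequality in which one leg avoids the
ghost.

Fix $h>0$, mark each hole independently with probability $1-e^{-h}$, and join
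the marked holes to an extra vertex $g$, the ghost. We write
$x\leftrightarrow g$ when the cluster of $x$ has a mark; clusters are not
continued through $g$. Then $u=P_x(x\nleftrightarrow g)$ and
\begin{equation}\label{xi}
\xi\equiv-\frac{du}{dh}
=\sum_z P_x(x\leftrightarrow z,\ x\nleftrightarrow g)<\infty .
\end{equation}
We may suppose $u>0$, since otherwise there is nothing to bound. We claim that
\begin{equation}\label{tree}
P_x(x\leftrightarrow y,\ x\leftrightarrow g)\leq\frac{1-u}{u}
\sum_z P_x(x\leftrightarrow z,\ x\nleftrightarrow g)\,\tau(z,y).
\end{equation}

To prove it, suppose that the event on the left occurs, and fix a
self-avoiding path $\gamma$ from $x$ to $y$ in the cluster. Call a
self-avoiding path an {\it exit} if it ends on its first arrival at
$\{y,g\}$, and call a hole a {\it bottleneck} if it lies on every exit from
$x$. The hole $x$ is a bottleneck, and all bottlenecks lie on $\gamma$. Let
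$z$ be the last one. If $z\neq y$, no other vertex lies on every exit from
$z$, because such a vertex would lie on $\gamma$ beyond $z$ and would be a
later bottleneck. By Menger's theorem there are then a path from $z$ to $y$
and a path from $z$ to $g$ with only $z$ in common. This is trivially true
also for $z=y$. We denote the existence of two such paths by $D_z$.

The inequality of van den Berg and Kesten (\cite{BK}) says that two
increasing events occur on disjoint finite sets of independent variables with
probability at most the product of their probabilities. Under $P_z$ the
occupation of $z$ is not a variable, so
\begin{equation}\label{bk}
P_z(D_z)\leq\tau(z,y)\,(1-u).
\end{equation}
For $z=x$ the right side is the term $z=x$ of (\ref{tree}).

For $z\neq x$, let $S$ be the cluster of $x$ when the site $z$ is deleted.
Since $z$ is a bottleneck, $S$ contains neither $y$ nor a mark, and having no
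mark it is almost surely finite. A self-avoiding path from $z$ that enters
$S$ cannot leave it, so the two paths of $D_z$ avoid $S$.

For a given site $z\neq x$ and finite set $S$, let $H_{S,z}$ be the event
that $S$ is the cluster of $x$ with $z$ deleted, that $S$ has no mark, and
that $z$ holds a hole linked to $S$. For fixed $z$ these events are disjoint.
About a site outside $S\cup\{z\}$, the event says only that it is not both
occupied and linked to $S$. Given $H_{S,z}$, these sites are thus occupied
independently with probabilities at most $\varrho$, while the links and marks
that do not involve $S$ keep their law. The network outside $S$ can therefore
be realized as a subnetwork of one with law $P_z$. In it $D_z$ has
probability at most (\ref{bk}), and the cluster of $z$ is unmarked with
probability at least $u$. When the latter happens, the whole cluster of $x$
is unmarked. Hence
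\begin{align*}
P_x(x\leftrightarrow y,\ x\leftrightarrow g,\ z\text{ is the last bottleneck})
&\leq\tau(z,y)(1-u)\sum_S P_x(H_{S,z}),\\
P_x(x\leftrightarrow z,\ x\nleftrightarrow g)&\geq u\sum_S P_x(H_{S,z}).
\end{align*}
Eliminating the sum over $S$ and summing over $z$ proves (\ref{tree}).

Now take a finite nonempty set of sites $W$ and put
$\chi_W=\sup_x\sum_{y\in W}\tau(x,y)$, which is finite and increases to
$\chi$ as $W$ exhausts the sites. Summing (\ref{tree}) over $y\in W$, using
(\ref{xi}) and taking the supremum over $x$, we get
$\chi_W-\xi\leq\xi\,\chi_W(1-u)/u$. Dividing by $\chi_W$ and letting $W$ grow
gives
\begin{equation}\label{diff}
1\leq\xi\Big(\frac1u-\lambda\Big)=\frac{d}{dh}F_\lambda(u(h)),
\qquad F_\lambda(u)=-\ln u-\lambda(1-u).
\end{equation}
The function $F_\lambda$ is nonnegative and strictly decreasing on $(0,1]$.
Integration gives $F_\lambda(u(h))\geq h$, that is
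\begin{equation}\label{borel}
u(h)\leq u_\lambda(h),\qquad\text{where}\qquad
u_\lambda=e^{-h-\lambda(1-u_\lambda)},\quad 0<u_\lambda<1 .
\end{equation}

The equation for $u_\lambda$ is that of the Laplace transform of the total
progeny of a branching process with Poisson offspring of mean $\lambda$. This
progeny has the Borel law $e^{-\lambda k}(\lambda k)^{k-1}/k!$
(\cite{borel}). From (\ref{laplace}) we conclude that every homogeneous
network of equal masses satisfies
\begin{equation}\label{general}
\Omega_{bh}\leq\sum_{k\geq1}
\frac{e^{-\lambda k}(\lambda k)^{k-1}}{k!\,\sqrt k}.
\end{equation}

The same holds for equal spheres with Poisson distributed centres. Round the
centres to a cubic lattice of spacing $\delta$, and link the sites that are
closer than one diameter. As $\delta\to0$ the lattice cluster size tends
almost surely to $|C|$. Thus $u$ converges, and $\liminf\chi_\delta\geq\chi$
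by Fatou's lemma. Since $u_\lambda$ is continuous and decreasing in
$\lambda$, (\ref{borel}) survives the limit.

Beyond the percolation threshold $\chi=\infty$, and we may put $\lambda=1$.
The resulting bound extends to the threshold by Fatou's lemma, because
$\Omega_{bh}$ is a sum or integral, over finite clusters, of nonnegative
terms that are continuous in the parameters. So at the critical point
\begin{equation}\label{star}
\Omega_{bh}\leq\Omega_*=\sum_{k\geq1}\frac{k^{k-3/2}e^{-k}}{k!}=0.6186\ldots
\end{equation}
The first five terms of the series add up to $0.54681$, and Stirling's
formula with its first correction gives $0.07179$ for the rest.

These bounds cannot be improved. On a regular tree of degree $d$, with
$\varrho=1$ and link probability $\lambda/(d-1)$, the cluster size tends to
the Borel law and $\chi\to1/(1-\lambda)$ as $d\to\infty$; for $\lambda=1$ the
trees are critical. The constant $\Omega_*$ is also approached in three
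dimensions by critical bond percolation of growing range, for which the mean
number of links per site tends to one (\cite{penrose}). Incidentally,
$1-u_1(h)\sim\sqrt{2h}$ for small $h$, so (\ref{borel}) is the optimal
universal form of the Aizenman--Barsky bound.

Thus a critical network of equal masses never inherits the partition of the
pair. Its largest possible $\Omega_{bh}$ lies about nine standard deviations
below the Planck value of $\Omega_\Lambda$.

We turn to unequal masses, with the geometric contact rule. The holes are
spheres of radius $r=2m$ with Poisson distributed centres in three
dimensional space, and two of them merge if they overlap. The number density
of holes with radius in $dr$ is $\nu(dr)$. We assume only that the total
density and the filling factor $\eta$ are finite and nonzero, where
\begin{equation}\label{eta}
\eta=\int\eta(dr),\qquad \eta(dr)=\frac{4\pi}{3}r^3\nu(dr),\qquad
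\phi=1-e^{-\eta}.
\end{equation}
Here $\phi$ is the fraction of space covered by the holes (\cite{MR}), the
``black regions'' of (\cite{segui}). Equation (\ref{omega}) becomes
\begin{equation}\label{weight}
\Omega_{bh}=\frac{\int w(r_0)\,r_0\,\nu(dr_0)}{\int r_0\,\nu(dr_0)},\qquad
w(r_0)=E\Big[r_0\Big(\sum_{i\in C}r_i^2\Big)^{-1/2}\Big],
\end{equation}
where $C$ is the cluster of a sphere of radius $r_0$ added at the origin.

We bound $w$ by keeping in the sum only this sphere and those that overlap it
directly. The radii of the latter form a Poisson process of intensity
$(1+s)^3\eta(dr)$, with $s=r_0/r$. With the integral representation used in
(\ref{laplace}) we find
\begin{equation}
w(r_0)\leq\int_0^\infty\frac{e^{-t}dt}{\sqrt{\pi t}}\,
\exp\Big[-\int\eta(dr)\,(1+s)^3\big(1-e^{-t/s^2}\big)\Big].
\end{equation}
Jensen's inequality for the probability measure $\eta(dr)/\eta$ then gives
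$w(r_0)\leq\sup_{s>0}G(s,\eta)$, where
\begin{equation}\label{G}
G(s,\eta)=\int_0^\infty\frac{e^{-t}dt}{\sqrt{\pi t}}\,
e^{-\eta(1+s)^3(1-e^{-t/s^2})}
=E\,\frac{s}{\sqrt{s^2+N}}
\end{equation}
and $N$ is a Poisson variable of mean $\mu=\eta(1+s)^3$. In this way the
whole spectrum is reduced to a single ratio of radii.

Let us show that $G\leq1/2$ for every $s$ when $\eta=\ln2$. We write
$q=e^{-\mu}=2^{-(1+s)^3}$ and recall that $E[1/(1+N)]=(1-q)/\mu$. Note that
$q<0.076$ for $s\geq0.55$. There are three ranges.

(i) For $s\leq0.55$ we bound $s/\sqrt{s^2+N}$ by $s$ when $N=1$ and by
$s/\sqrt2$ when $N\geq2$. Since $P(N=1)\leq1/e$,
\[
G\leq q+s\Big[\frac{1-q}{\sqrt2}+\frac{1-1/\sqrt2}{e}\Big]
\leq q\Big(1-\frac{s}{\sqrt2}\Big)+0.815\,s .
\]
The function $q(s)$ is decreasing, and it is convex because $3\ln2>2$. The
right side is therefore convex in this range. It equals $1/2$ at $s=0$ and is
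less than $0.495$ at $s=0.55$, so it is at most $1/2$ in between.

(ii) For $0.55\leq s\leq1$ and $N\geq1$ we have
$s^2+N\geq(1+s^2)(1+N)/2$. The Cauchy--Schwarz inequality on the event
$N\geq1$ gives
\[
G\leq q+(1-q)\kappa,\qquad \kappa^2=\frac{2s^2}{(1+s^2)\,\mu}.
\]
By the inequality of the arithmetic and geometric means,
\[
\frac{(1+s^2)(1+s)^3}{s^2}
=\Big(\frac1{s^2}+3s^2\Big)+\Big(\frac3s+4s\Big)+4+s^3\geq4+6\sqrt3 .
\]
Hence $\kappa<0.45$ and $G<0.076+0.924\times0.45<1/2$.

(iii) For $s\geq1$ we have
\[
G^2\leq E\,\frac{s^2}{1+N}\leq\frac{s^2}{(1+s)^3\ln2}
\leq\frac{4}{27\ln2}<\frac14 .
\]

Other values of $\eta$ follow from the integral in (\ref{G}), in which
$e^{-t}dt/\sqrt{\pi t}$ is a probability measure. For $\eta\leq\ln2$,
Jensen's inequality gives
$G(s,\eta)\leq G(s,\ln2)^{\eta/\ln2}\leq e^{-\eta}$. For $\eta\geq\ln2$ we
have $G\leq1/2$, since $G$ decreases with $\eta$. We conclude that, for every
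mass spectrum and every density,
\begin{equation}\label{main}
\Omega_r\geq\min\Big(\phi,\frac12\Big).
\end{equation}
As long as the holes cover at most half of space, the radiated fraction of
the energy is at least the covered fraction of the volume.

To see when the two fractions agree, choose radii $\ell<L$. Let $f$ be the
fraction of the initial mass in holes with $r\leq\ell$, and put
\[
\eta_+=\frac{4\pi}{3}\int(r+\ell)^3\nu(dr),\qquad
\eta_-=\int_{r\geq L}\eta(dr).
\]
A hole with $r_0\leq\ell$ is isolated, and keeps all its mass, with
probability at least $e^{-\eta_+}$. On the other hand its centre lies in a
hole of radius at least $L$ with probability $1-e^{-\eta_-}$, and then the
quantity averaged in $w(r_0)$ is at most $\ell/L$. Therefore
\begin{equation}\label{sandwich}
f\,e^{-\eta_+}\leq\Omega_{bh}\leq e^{-\eta_-}+\frac{\ell}{L}+1-f .
\end{equation}

Take for instance a power law $\nu(dr)=A\,r^{-\alpha}dr$ on
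$\epsilon\leq r\leq1$, with $2<\alpha<4$. This range includes the exponent
$5/2$ of primordial holes formed from scale invariant fluctuations in the
radiation era (\cite{carr}). Choose $\ell=K\epsilon$ with $K>1$, and
$L=\sqrt\epsilon$. Then $1-f\leq K^{2-\alpha}$. Moreover
$\eta_\pm-\eta\to0$ as $\epsilon\to0$, uniformly for bounded $A$, by
dominated convergence with the integrable function $(1+K)^3r^{3-\alpha}$.
Letting $\epsilon\to0$ and then $K\to\infty$ in (\ref{sandwich}), we obtain
\begin{equation}\label{equal}
\Omega_r-\phi\longrightarrow0\qquad(\epsilon\to0).
\end{equation}
This applies in particular at the critical point, since the critical
amplitude $A$ cannot increase when smaller holes are added. The equality of
the two fractions thus requires no tuning of the exponent. The light holes
carry the mass and the heavy ones fill the volume. A light hole survives if
it lies in an uncovered region, and otherwise almost all its mass is
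radiated.

We can now find the extreme value of the partition at the critical point. For
each spectrum, the multiples $c\,\nu$ begin to percolate at a finite positive
value of $c$, and we call the spectrum critical if this value is one. Let
$\phi_*$ be the infimum of $\phi$ over all critical spectra. Gou\'er\'e
proved that $\phi_*>0$ (\cite{gouere}). Clearly $\phi_*\leq\phi_1$, where
$\phi_1$ is the threshold for equal spheres, which is known from simulations
to be $0.28957$ (\cite{LZ}).

Start from any critical spectrum, with filling factor $\eta$, and add holes
of radius $\epsilon$ with number density $\epsilon^{-3/2}$. For
$\ell=\epsilon\to0$ the mixture has $f\to1$ and $\eta_+\to\eta$. It is at or
beyond its own threshold, so it becomes exactly critical after multiplication
by some $c\leq1$. This leaves $f$ unchanged and does not increase $\eta_+$.
By the lower bound in (\ref{sandwich}), these critical networks have
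$\limsup\Omega_r\leq1-e^{-\eta}$. Together with (\ref{main}) this gives
\begin{equation}\label{edge}
\min\Big(\phi_*,\frac12\Big)\leq\inf_{\rm critical}\Omega_r\leq\phi_* .
\end{equation}
Since $\phi_1$ is far below $1/2$, the two sides coincide. The infimum of the
radiated fraction over critical networks is the purely geometric constant
$\phi_*$.

The intermediate values are also attained. Fix a number $\omega$ with
\begin{equation}\label{range}
0.6186\ldots=\Omega_*\leq\omega<1-\phi_1\simeq0.7104 .
\end{equation}
The last construction, started from equal spheres of radius one, gives for
small $\epsilon$ a critical network with two radii and $\Omega_{bh}>\omega$.
Keep $\epsilon$ fixed and lower the proportion of small holes to zero,
adjusting the total density so as to stay critical. The critical density
varies continuously, because it is continuous under weak convergence of
uniformly bounded radius distributions (\cite{MRS,MR}).

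In turn $\Omega_{bh}$ is continuous in the two number densities. Indeed, the
probability of a cluster with given numbers of large and small holes is an
integral, over a bounded set of positions, of a monomial in the densities
times the exponential of a linear function of them. Clusters with more than
$k$ members contribute at most $1/(\epsilon\sqrt k)$ to $w$, so the sum over
clusters converges uniformly.

At the end of this path the masses are equal, and $\Omega_{bh}\leq\Omega_*$
by (\ref{star}). Hence some exactly critical network with two masses has
$\Omega_{bh}=\omega$. The interval (\ref{range}) contains both measured
values of $\Omega_\Lambda$, $0.685$ and $0.697$.

If the radiation carries part of the conserved entropy, the final masses are
smaller than (\ref{mass}). The total mass also decreases if the final holes
undergo further adiabatic mergers. The bounds (\ref{general}), (\ref{star})
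and (\ref{main}) remain valid in both cases, although they need no longer be
optimal.

Several questions are left open. It is believed on numerical grounds
(\cite{consiglio}) that $\phi_*=\phi_1$ in three dimensions. If so,
(\ref{edge}) becomes the prediction $\Omega_m\geq0.2896$ for every mass
spectrum, only slightly below the measured values. We have not proved this
conjecture, and its analogue is false in high dimensions (\cite{GM}). Nor
have we decided whether $\Omega_r\geq\phi$ holds for all spectra when
$\phi>1/2$.

There are also the limitations of the toy model. The identification of
$\Omega_{bh}$ with $\Omega_\Lambda$ is the hypothesis of (\cite{segui}), and
we have not derived it from the field equations. Gravitational attraction and
redshift are ignored, and astrophysical mergers are far from adiabatic. The
partition also changes with the density, so a ratio constant in time would
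need a mechanism that holds the network at its threshold with a fixed
spectrum.

Within the model, the agreement of $0.707$ with the observations cannot be
attributed to the pairing of equal masses. The measured fractions can be
obtained at the critical point of the full network, but only with a spread of
masses. For a wide power law spectrum the partition of the energy is fixed by
that of space: the radiated fraction is the fraction of the volume that lies
behind the horizons.

\end{document}
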